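\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nord}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\ev}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp quantum energy inequalities in four dimensions\\
from the Schwarzian anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best constant $C$ in the quantum energy inequality
$\int f\ev{\rho}\dd t\geq -C\int|(f^{1/2})''|^2\dd t$ for free fields along an
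inertial worldline in four dimensions. For the scalar field of any mass it is
$11/(270\pi^2)$, in place of the value $1/(16\pi^2)$ found by Fewster and Eveson.
For the Maxwell and Dirac fields it is $11/(135\pi^2)$ and $17/(540\pi^2)$
respectively. The bounds come from ordering the energy density with respect to a
reparametrised time, at a cost which we compute exactly in terms of the Schwarzian
derivative of the new parameter. We then show that the scalar constant is also the
optimal leading coefficient along every timelike curve in every four-dimensional
globally hyperbolic spacetime.
\end{abstract}

\tableofcontents

\section{Introduction}

How negative the energy density of a quantum field can be is a basic question of
semiclassical gravity. There is no pointwise lower bound \cite{EGJ}, but since the
work of Ford \cite{Ford} it has been understood that time averages are bounded
below. Such \emph{quantum energy inequalities} (QEIs) restrict traversable
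wormholes \cite{FR96} and replace the classical energy conditions in singularity
theorems \cite{FK} (see \cite{Few12,KS} for reviews). The standard example concerns
the free scalar field in four-dimensional Minkowski space. For every Hadamard state
and every sufficiently regular sampling function $f\geq0$,
\begin{equation}\label{eq:QEI}
  \int f(t)\,\ev{\rho(t,\mathbf 0)}\dd t\;\geq\;-C\int\big|(f^{1/2})''(t)\big|^2\dd t .
\end{equation}
Fewster and Eveson \cite{FE} proved this with $C=1/(16\pi^2)$, improving on
\cite{FR97}. Their method has since been extended to the Maxwell and Dirac fields
\cite{Pfe,FM}, to the null energy \cite{FR03}, and to curved spacetimes
\cite{Few00,FS}.

In two dimensions the optimal bounds are known. Flanagan \cite{Fla} found them for
the massless scalar field by reparametrising the light rays, and Fewster and
Hollands \cite{FH} did so for unitary conformal field theories. Flanagan's constant
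is $2/3$ of the one given by the method of \cite{FE}, so the four-dimensional
constant has not been expected to be optimal either. Numerical work for Lorentzian
sampling points the same way \cite{FFR}. To our knowledge, however, the constant in
\eqref{eq:QEI} has not been lowered since 1998, and its best value has remained
unknown. The closest sharp statement we know of is due to Fewster and Pfenning
\cite{FP}: the Rindler vacuum saturates a bound on infinite-time averages along
uniformly accelerated curves.

Our starting point is the treatment of two-dimensional conformal field theory by
Crawford, Rejzner and Vicedo \cite{CRV}, who do not consider energy inequalities.
They obtain the anomaly of the stress-energy tensor as a \emph{change of normal
ordering}: the singular two-point kernel is compared with its pullback under a
conformal map, and the coincidence limit of the difference is the Schwarzian
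derivative. This comparison is useful in four dimensions for two reasons:
\begin{itemize}
\item A reparametrisation of a single worldline need not be a symmetry of the
theory in order to define an ordering, and every such ordering gives a QEI.
\item The resulting bound is a local functional of the Schwarzian derivative,
obtained by expanding the kernel of \cite{CRV} one order further. The parameter
can therefore be adapted to the sampling function.
\end{itemize}
In this paper we show that the parameter $s$ given by
$\mathrm{d}s=f^{-1/3}\mathrm{d}t$ yields \eqref{eq:QEI} with $C=11/(270\pi^2)$, and
we construct states which show that no smaller constant is possible. We do the same
for the null energy and for the Maxwell and Dirac fields (Theorems
\ref{thm:bound} and \ref{thm:sharp}), and we extend the scalar result to curved
spacetimes (Theorem \ref{thm:curved}). The positivity argument we use is that of
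\cite{FE,Few00,FM}. The idea of adapting a coordinate to $f$ is Flanagan's, and the
general QEIs of \cite{FS} already allow a choice of coordinates. What is new is the
exact evaluation of this freedom in four dimensions, and the sharp constants that
result.

\section{Mathematical Preliminaries}

In this section we collect the two ingredients of the argument. We first restrict
the free fields to the worldline $t\mapsto(t,\mathbf 0)$, where each is described by
a spectral weight. We then introduce the kernel which records a change of time
parameter. Throughout, $\hbar=c=1$ and $\hat F(\omega)=\int F(t)e^{i\omega t}\dd t$.

\subsection{Free Fields on a Worldline}\label{sec:fields}

A state $\ev{\cdot}$ on Minkowski space is \emph{Hadamard} if its two-point function
differs from that of the vacuum $\ev{\cdot}_0$ by a smooth function. Normal ordering
subtracts the vacuum two-point function. Hadamard two-point functions can be
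restricted to timelike curves, and the restrictions are again of positive type
\cite{Few00}. We may therefore use smeared fields $\psi(F)=\int F(t)\psi(t)\dd t$,
with $F\in C_c^\infty(\R)$, inside two-point functions.

The bosonic fields we need have the form
\begin{equation}\label{eq:boson}
  \psi(t)=\int_0^\infty\sqrt{\nu(\omega)}\,
  \big(a(\omega)e^{-i\omega t}+a^*(\omega)e^{i\omega t}\big)\dd\omega,
  \qquad [a(\omega),a^*(\omega')]=\delta(\omega-\omega').
\end{equation}
We call $\nu$ the \emph{weight} of $\psi$ and $a$ its \emph{channel}. Note that
$\ev{\psi(F)^*\psi(F)}_0=\int_0^\infty\nu|\hat F|^2\dd\omega$. For a field of mass
$M\geq0$ we put $k=\sqrt{\omega^2-M^2}$, and all weights vanish for $\omega<M$.
Integrating the usual mode expansions over angles gives the following.
\begin{itemize}
\item For the minimally coupled scalar field, $\dot\phi$ has weight
$k\omega^2/4\pi^2$ and each $\partial_j\phi$ has weight $k^3/12\pi^2$. These four
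fields have independent channels. The field $M\phi$ has weight $M^2k/4\pi^2$ and
shares the channel of $\dot\phi$, up to a phase. The energy density is
$\rho=\frac12\nord{(\dot\phi^2+|\nabla\phi|^2+M^2\phi^2)}$.
\item For a null vector $\ell=(1,\mathbf n)$, the null energy of the scalar field is
$\rho=\nord{(\ell^\mu\partial_\mu\phi)^2}$, and $\ell^\mu\partial_\mu\phi$ has
weight $(k\omega^2+k^3/3)/4\pi^2$.
\item For the Maxwell field, $\rho=\frac12\nord{(\mathbf E^2+\mathbf B^2)}$. The six
components have independent channels, each with weight $\omega^3/6\pi^2$.
\end{itemize}
In each of these cases $\rho$ is a finite sum of squares,
\begin{equation}\label{eq:kappa}
  \rho=\sum_j\nord{\psi_j^2},\qquad
  \sum_j\nu_j(\omega)\leq\kappa\,\omega^3,\qquad
  \lim_{\omega\to\infty}\omega^{-3}\sum_j\nu_j(\omega)=\kappa,
\end{equation}
with $\kappa=1/4\pi^2$, $1/3\pi^2$ and $1/2\pi^2$ respectively.

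In a basis where $\gamma^0$ is diagonal, with entries $\eta_j=\pm1$, the four
components of the Dirac field are
\begin{equation}\label{eq:fermion}
  \psi_j(t)=\int_0^\infty\Big(\sqrt{\nu_j^+}\,b_j(\omega)e^{-i\omega t}
  +\sqrt{\nu_j^-}\,d_j^*(\omega)e^{i\omega t}\Big)\dd\omega,\qquad
  \nu_j^\pm=\frac{k(\omega\pm\eta_jM)}{4\pi^2}.
\end{equation}
Here the $b_j$ and $d_j$ are independent channels obeying the canonical
anticommutation relations. The energy density is
$\rho=\frac i2\sum_j\nord{(\psi_j^*\dot\psi_j-\dot\psi_j^*\psi_j)}$, and
$\sum_j\nu_j^\pm=k\omega/\pi^2\leq\omega^2/\pi^2$.

\subsection{Change of Time Parameter}

It is convenient to describe a reparametrisation by the inverse square root of its
derivative.

\begin{definition}[Time Parameter]
Let $y:\R\to(0,\infty)$ be smooth. The associated \emph{time parameter},
\emph{potential} and \emph{kernel} are
\[
  s(t)=\int_0^t\frac{\mathrm{d}u}{y(u)^2},\qquad V=\frac{y''}{y},\qquad
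  Y(t_1,t_2)=y(t_1)y(t_2)\big(s(t_1)-s(t_2)\big).
\]
\end{definition}

The Schwarzian derivative of $s$ is $\{s,t\}=-2V$. From now on we write
$t_{1,2}=t\pm x/2$. The ratio $Y/x$ is smooth, positive and even in $x$. Moreover
$Y^{-2}$ is the pullback under $s$ of the kernel $x^{-2}$ of a chiral current. The
computation of the anomaly in \cite{CRV} is the statement that
$Y^{-2}-x^{-2}\to\{s,t\}/6$ as $x\to0$. We shall need the next order, and also the
square root of this kernel.

\begin{lemma}\label{lem:kernel}
For any $p$, with $V$ and $V''$ evaluated at the midpoint $t$,
\begin{equation}\label{eq:kernel}
  \Big(\frac xY\Big)^p=1-\frac{pV}{6}x^2
  +\Big(\frac{p(5p+2)}{360}V^2-\frac{p}{240}V''\Big)x^4+O(x^6).
\end{equation}
\end{lemma}

\begin{proof}
As a function of $t_1$, the kernel solves $\partial_{t_1}^2Y=V(t_1)Y$, with $Y=0$
and $\partial_{t_1}Y=1$ at $t_1=t_2$. Hence
\[
  Y(t_1,t_2)=x+\int_{t_2}^{t_1}(t_1-u)V(u)Y(u,t_2)\dd u .
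\]
The first iterate of this equation contributes $Vx^3/6+V''x^5/240$ and the second
contributes $V^2x^5/120$, up to higher orders. Since $Y$ is odd in $x$,
\[
  \frac Yx=1+\frac V6x^2+\Big(\frac{V^2}{120}+\frac{V''}{240}\Big)x^4+O(x^6).
\]
Raising this to the power $-p$ gives \eqref{eq:kernel}, because
$\frac{p(p+1)}{72}-\frac p{120}=\frac{p(5p+2)}{360}$.
\end{proof}

\section{Energy Inequalities in Minkowski Space}

We can now order the energy density with respect to an arbitrary time parameter. We
first evaluate the vacuum term which this produces, and deduce one QEI for every
choice of $y$. We then choose $y$ in terms of the sampling function, and finally
show that the constants so obtained cannot be improved.

\subsection{The Anomaly Functional}

Let $g\in C_c^\infty(\R)$ be real. We shall use $p=1$ for bosons and $p=2$ for
fermions. Define
\begin{equation}\label{eq:Q}
  F_\alpha=g\,y^{-p}e^{i\alpha s},\qquad
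  Q_p=\int_0^\infty\!\alpha^{p-1}\int_0^\infty\!\omega^{4-p}\,
  |\hat F_\alpha(\omega)|^2\dd\omega\dd\alpha .
\end{equation}
The quantity $Q_p$ measures the mismatch between positive frequencies in $s$ and in
$t$. Although its definition is non-local, it has a local expression.

\begin{prop}\label{prop:anomaly}
We have $Q_1=6\pi J_1(g,V)$ and $Q_2=2\pi J_2(g,V)$, where
\begin{equation}\label{eq:J}
  J_p(g,V)=\int\Big[\frac{g''^2}{24}
  -pV\Big(\frac{gg''}{20}-\frac{g'^2}{30}\Big)
  +\frac{p(5p+2)}{360}V^2g^2\Big]\dd t .
\end{equation}
\end{prop}

\begin{proof}
Insert a factor $e^{-\epsilon_1\alpha-\epsilon_2\omega}$ in \eqref{eq:Q}. By monotone
convergence, $Q_p$ is recovered by letting first $\epsilon_1$ and then $\epsilon_2$
tend to zero. Performing the $\alpha$ and $\omega$ integrals gives
\[
  \frac{(p-1)!\,(4-p)!}{i^5}\iint
  \frac{g(t_1)g(t_2)\dd t_1\dd t_2}
  {y(t_1)^py(t_2)^p\,\big(s(t_1)-s(t_2)-i\epsilon_1\big)^p\,(x-i\epsilon_2)^{5-p}} .
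\]
As $\epsilon_1\to0$, the factors involving $y$ and $s$ converge as distributions to
$(x/Y)^p(x-i0)^{-p}$. Next, $(x-i0)^{-p}(x-i\epsilon_2)^{p-5}\to(x-i0)^{-5}$. Indeed,
these are the boundary values of functions holomorphic in the lower half-plane, which
converge locally uniformly and are all bounded by $|\operatorname{Im}z|^{-5}$. Thus
\[
  Q_p=\frac{(p-1)!\,(4-p)!}{i}\,\big\langle(x-i0)^{-5},\Phi\big\rangle,\qquad
  \Phi(x)=\int g(t_1)g(t_2)\Big(\frac xY\Big)^p\dd t .
\]
The test function $\Phi$ is even, so the principal value part of $(x-i0)^{-5}$ does
not contribute, and the pairing equals $i\pi\Phi^{(4)}(0)/4!$.

It remains to find the coefficient of $x^4$ in $\Phi$. We have
\[
  g(t_1)g(t_2)=g^2+\frac{x^2}{4}(gg''-g'^2)
  +\frac{x^4}{192}(gg''''-4g'g'''+3g''^2)+O(x^6).
\]
Multiplying by \eqref{eq:kernel} and integrating the $V$-independent term by parts,
we find that the coefficient is
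\[
  \int\Big[\frac{g''^2}{24}-\frac{pV}{24}(gg''-g'^2)
  +\frac{p(5p+2)}{360}V^2g^2-\frac p{240}V''g^2\Big]\dd t .
\]
Since $\int V''g^2=2\int V(gg''+g'^2)$, this is $J_p(g,V)$.
\end{proof}

\subsection{Bosonic and Fermionic Fields}

Combining this evaluation with the positivity of states gives a family of QEIs.

\begin{prop}\label{prop:family}
Let $g\in C_c^\infty(\R)$ be real, and let $V=y''/y$ for a smooth function $y>0$. In
every Hadamard state, the bosonic densities \eqref{eq:kappa} satisfy
\begin{equation}\label{eq:familyB}
  \int g^2\ev{\rho}\dd t\geq-6\kappa\,J_1(g,V),
\end{equation}
and the energy density of the Dirac field satisfies
\begin{equation}\label{eq:familyF}
  \int g^2\ev{\rho}\dd t\geq-\frac{2}{\pi^2}\,J_2(g,V).
\end{equation}
\end{prop}

\begin{proof}
For bosons, take $p=1$ and let
$w(t_1,t_2)=\sum_j\ev{\nord{\psi_j(t_1)\psi_j(t_2)}}$. This function is smooth, and it
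is symmetric because the commutator does not depend on the state. We apply Fourier
inversion in the variable $s$, noting that
$\delta(s(t_1)-s(t_2))=y^2\delta(t_1-t_2)$. By symmetry the contributions of $\alpha$
and $-\alpha$ are equal, so
\begin{equation}\label{eq:squares}
  \int g^2\ev{\rho}\dd t=\frac1\pi\int_0^\infty\sum_j
  \Big(\ev{\psi_j(F_\alpha)^*\psi_j(F_\alpha)}
  -\ev{\psi_j(F_\alpha)^*\psi_j(F_\alpha)}_0\Big)\dd\alpha .
\end{equation}
The first term is non-negative. By \eqref{eq:kappa}, the integral of the second is at
most $\kappa Q_1$. Proposition \ref{prop:anomaly} now gives \eqref{eq:familyB}.

For the Dirac field, take $p=2$ and let
$w(t_1,t_2)=\sum_j\ev{\nord{\psi_j^*(t_1)\psi_j(t_2)}}$. Put
$A_{j,\alpha}=\psi_j(F_\alpha)=\int g\,e^{i\alpha s}\psi_j\dd s$. Fourier inversion in
$s$ gives
\[
  \int_{\R}\alpha\sum_j\ev{\nord{A_{j,\alpha}^*A_{j,\alpha}}}\frac{\mathrm{d}\alpha}{2\pi}
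  =\frac i2\int g^2\,(\partial_{t_2}-\partial_{t_1})w\big|_{t_1=t_2=t}\dd t
  =\int g^2\ev{\rho}\dd t .
\]
For $\alpha>0$ we use
\[
  \ev{\nord{A_{j,\alpha}^*A_{j,\alpha}}}\geq-\ev{A_{j,\alpha}^*A_{j,\alpha}}_0
  =-\int_0^\infty\nu_j^-|\hat F_\alpha|^2\dd\omega .
\]
For $\alpha<0$, the anticommutation relations give
$\nord{A^*A}=\ev{AA^*}_0-AA^*$, and hence
\[
  \ev{\nord{A_{j,\alpha}^*A_{j,\alpha}}}\leq\ev{A_{j,\alpha}A_{j,\alpha}^*}_0
  =\int_0^\infty\nu_j^+|\hat F_{|\alpha|}|^2\dd\omega .
\]
As $\sum_j\nu_j^\pm\leq\omega^2/\pi^2$, each half-line in $\alpha$ contributes at least
$-Q_2/2\pi^3$. This proves \eqref{eq:familyF}.
\end{proof}

The choice $y=1$ gives $J_p=\frac1{24}\int g''^2$, and recovers the constants of
\cite{FE,FR03,Pfe,FM}. Other choices can do considerably better.

\begin{example}[Lorentzian Sampling]
Let $g^2=\tau/\pi(t^2+\tau^2)$, and suppose that $g^2\ev{\rho}$ is integrable. Take
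$y=g$ and apply \eqref{eq:familyB} to $g(t)\eta(t/L)$, where $\eta\in C_c^\infty(\R)$
equals $1$ near the origin. We may let $L\to\infty$, since the integrand of $J_1$ is
$O(t^{-6})$ uniformly in $L$. An integration by parts gives
\[
  6J_1\Big(g,\frac{g''}{g}\Big)=\frac1{15}\int\Big(g''^2+\frac{g'^4}{g^2}\Big)\dd t
  =\frac1{15}\Big(\frac{27}{128}+\frac3{128}\Big)\frac1{\tau^4}=\frac1{64\tau^4}.
\]
The averaged energy density of the scalar field is thus at least
$-1/(256\pi^2\tau^4)$. In units of $(4\pi\tau^2)^{-2}$ this is $-1/16$. The bound of
\cite{FE} is $-27/128$, and the numerical estimate of the optimal bound in \cite{FFR}
is about $-0.024$.
\end{example}

\subsection{The Optimal Time Parameter}

An energy density in four dimensions has scaling dimension $4$, so the sampling
function $f$ scales like the cube of a vector field on the worldline. This suggests
using the parameter in which that vector field is constant, namely
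$\mathrm{d}s=f^{-1/3}\mathrm{d}t$. With $g=f^{1/2}$ it corresponds to $y=g^{1/3}$,
which has to be regularised at the zeros of $g$.

\begin{lemma}\label{lem:choice}
Let $0\leq g\in C_c^\infty(\R)$, and let $V_\epsilon$ be the potential of
$y=(g+\epsilon)^{1/3}$. Then
\[
  \lim_{\epsilon\searrow0}J_1(g,V_\epsilon)=\frac{11}{405}\int g''^2\dd t,\qquad
  \lim_{\epsilon\searrow0}J_2(g,V_\epsilon)=\frac{17}{1080}\int g''^2\dd t .
\]
\end{lemma}

\begin{proof}
Since $g\geq0$, Taylor's formula gives $g'^2\leq2\|g''\|_\infty\,g$. In particular,
the terms of \eqref{eq:J} which contain $V$ vanish wherever $g=0$. On the set
$\{g>0\}$, put $R=g''-2g'^2/3g$. This function is bounded, and so is
\[
  gV_\epsilon=\frac{gg''}{3(g+\epsilon)}-\frac{2gg'^2}{9(g+\epsilon)^2},
\]
uniformly in $\epsilon$. Moreover $gV_\epsilon\to R/3$ pointwise, and
$gg''/20-g'^2/30=gR/20$. By dominated convergence,
\[
  \lim_{\epsilon\searrow0}J_p(g,V_\epsilon)=\frac1{24}\int g''^2\dd t
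  -\Big(\frac p{60}-\frac{p(5p+2)}{3240}\Big)\int_{g>0}R^2\dd t .
\]
Now $R^2=g''^2-\frac49(g'^3/g)'$, and $g'^3/g$ tends to zero at the endpoints of each
component of $\{g>0\}$. Also, $g''$ vanishes at every non-isolated zero of $g$, hence
almost everywhere on $\{g=0\}$. Therefore $\int_{g>0}R^2=\int g''^2$. The total
coefficient is $(135-52p+5p^2)/3240$, which has the stated values.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $f\geq0$ be compactly supported, with $f^{1/2}$ in the Sobolev space $H^2(\R)$.
Then \eqref{eq:QEI} holds in every Hadamard state, and for every mass $M\geq0$, with
the following constants.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|l}
Density $\rho$ & $C$ & Previous constant\\ \hline
Scalar energy & $11/(270\pi^2)$ & $1/(16\pi^2)$ \ \cite{FE}\\
Scalar null energy & $22/(405\pi^2)$ & $1/(12\pi^2)$ \ \cite{FR03}\\
Maxwell energy & $11/(135\pi^2)$ & $1/(8\pi^2)$ \ \cite{Pfe}\\
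Dirac energy & $17/(540\pi^2)$ & $1/(12\pi^2)$ \ \cite{FM}
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Mollifying $g=f^{1/2}$ preserves its non-negativity and converges in $H^2$, with
supports in a fixed compact set. We may therefore assume that $g$ is smooth.
Proposition \ref{prop:family} and Lemma \ref{lem:choice} then give $C=22\kappa/135$
for bosons and $C=17/(540\pi^2)$ for the Dirac field.
\end{proof}

\subsection{Sharpness of the Constants}

To see which states come close to these bounds, consider $g=t^{3/2}$ on $t>0$, for
which $s=\log t$. The terms discarded in \eqref{eq:squares} then vanish formally in
the ground state for dilations, that is, in the conformal vacuum of the Milne
universe. Its energy density is a negative multiple of $t^{-4}$, with the same
numerical coefficients that occur for the Rindler vacuum \cite{CD,BD}. This state is
singular on the light cone, so we approximate it by states in which only finitely
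many modes are squeezed. The following lemma is proved in Appendix
\ref{app:squeezed}.

\begin{lemma}\label{lem:states}
Let $K\subset(0,\infty)$ be compact and let $\epsilon>0$. In each of the following
cases there is a state, obtained from the vacuum by squeezing finitely many pairs of
modes with profiles in $C_c^\infty(0,\infty)$, such that for all $t\in K$:
\begin{enumerate}
\item $\big|\ev{\nord{\psi(t)^2}}+\frac{11}{120}t^{-4}\big|<\epsilon$, for a field
\eqref{eq:boson} with $\nu=\omega^3$;
\item $\big|\Re\ev{\nord{\psi^*(t)\,i\dot\psi(t)}}+\frac{17}{960}t^{-4}\big|<\epsilon$,
for a single component \eqref{eq:fermion} with $\nu^\pm=\omega^2$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:sharp}
For every mass $M\geq0$, none of the constants in Theorem \ref{thm:bound} can be
lowered. This remains so if $f^{1/2}$ is required to be smooth, with arbitrarily
short support.
\end{theorem}

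\begin{proof}
Fix a non-zero function $0\leq\eta\in C_c^\infty(\R)$, and put
$g_L(t)=t^{3/2}\eta(L^{-1}\log t)$ for $t>0$. Then
\[
  \int g_L^2\,t^{-4}\dd t=L\int\eta^2,\qquad
  \int g_L''^2\dd t=\frac9{16}L\int\eta^2+O(1)\quad(L\to\infty).
\]
Suppose first that $M=0$. For given $L$, apply Lemma \ref{lem:states} with
$K=\operatorname{supp}g_L$ in each independent channel, or in each Dirac component.
The resulting state is Hadamard. Indeed, its two-point function differs from that of
the vacuum by a finite sum of products of solutions whose momentum wave functions are
smooth and compactly supported away from $k=0$. On $K$, the density $\ev{\rho}$ is as
close as we wish to $-\frac{11}{120}\kappa\,t^{-4}$ for bosons, and to
$-\frac{17}{960\pi^2}t^{-4}$ for the Dirac field. Letting $L\to\infty$, we see that
any constant for which \eqref{eq:QEI} holds is at least
\[
  \frac{16}9\cdot\frac{11\kappa}{120}=\frac{22\kappa}{135},
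  \qquad\text{respectively}\qquad
  \frac{16}{9}\cdot\frac{17}{960\pi^2}=\frac{17}{540\pi^2}.
\]

For general $M$, replace each profile $e(\omega)$ by $\lambda^{-1/2}e(\omega/\lambda)$.
This is supported in $\omega>M$ once $\lambda$ is large. On compact subsets of
$(0,\infty)$, the rescaled weights $\lambda^{-3}\nu_j(\lambda\omega)$ and
$\lambda^{-2}\nu_j^\pm(\lambda\omega)$ converge uniformly to the massless ones. In
particular, the term $M^2\phi^2$ drops out in the limit. Hence
$\lambda^{-4}\ev{\rho(t/\lambda)}$ converges uniformly on $K$ to the massless density.
If we sample with $g_L(\lambda t)^2$, both sides of \eqref{eq:QEI} are of order
$\lambda^3$, and their ratio tends to its massless value. The support of the sampling
function shrinks to a point as $\lambda\to\infty$.
\end{proof}

\begin{remark}\label{rem:sign}
The inequalities of \cite{Few00,FM} also hold with $f^{1/2}$ replaced by a smooth
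square root $g$ which changes sign. So does Proposition \ref{prop:family}. However,
Lemma \ref{lem:choice} uses $g\geq0$ in an essential way, and Theorem \ref{thm:bound}
makes no claim about sign-changing $g$.
\end{remark}

\section{Curved Spacetimes}

So far we have relied on translation invariance, but the constants are determined by
the leading singularity of the two-point function alone. In this section we use the
local Hadamard form to transfer the result for the scalar field to an arbitrary
background.

Let $\phi$ be the minimally coupled scalar field of mass $M\geq0$ on a
four-dimensional globally hyperbolic spacetime. Let $\gamma$ be a smooth timelike
curve, parametrised by proper time $t$, and let $e_0=\dot\gamma,e_1,e_2,e_3$ be a
smooth orthonormal frame along it. Put $\psi_a=\nabla_{e_a}\phi\circ\gamma$ for
$a\leq3$, and $\psi_4=M\phi\circ\gamma$. We write $\ev{\rho}$ for the energy density
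along $\gamma$, renormalised by subtracting the Hadamard parametrix. Fix a reference
Hadamard state. Its energy density $\ev{\rho}_{\rm ref}$ is smooth, and
$\ev{\rho}-\ev{\rho}_{\rm ref}$ is the expectation of $\frac12\sum_a\psi_a^2$, normally
ordered with respect to that state.

Near the diagonal, the reference two-point function is
$(8\pi^2)^{-1}(U/\sigma_++\tilde V\log\sigma_+)$, up to a remainder with any prescribed
finite number of continuous derivatives \cite{KW,Rad}. Here $\sigma_+$ is the world
function with the usual $i0$ prescription, $U$ and $\tilde V$ are smooth, and $U=1$ on
the diagonal. Along $\gamma$, the world function is $-x^2/2$ times a smooth function
equal to $1$ at $x=0$, and its first derivatives are $O(x)$. On a sufficiently short
parameter interval, it follows that
\begin{equation}\label{eq:hadamard}
  \ev{\psi_a(t_1)\psi_b(t_2)}_{\rm ref}
  =\frac{6\kappa_a\delta_{ab}}{(x-i0)^4}
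  +\sum_{n=1}^3\frac{A^n_{ab}(t_1,t_2)}{(x-i0)^n}
  +A^0_{ab}(t_1,t_2)\log(x-i0)+R_{ab}(t_1,t_2),
\end{equation}
where the $A^n_{ab}$ are smooth and $R_{ab}$ is $C^4$. The leading coefficients are
those of massless Minkowski space: $\kappa_0=1/4\pi^2$,
$\kappa_1=\kappa_2=\kappa_3=1/12\pi^2$ and $\kappa_4=0$.

\begin{theorem}\label{thm:curved}
Let $K$ be a compact parameter interval of $\gamma$ with non-empty interior. For every
$C>11/(270\pi^2)$ there is a constant $C'$ such that
\begin{equation}\label{eq:curved}
  \int g^2\ev{\rho}\dd t\geq-C\int g''^2\dd t-C'\int g^2\dd t
\end{equation}
for all Hadamard states and all smooth $g\geq0$ supported in $K$. For
$C<11/(270\pi^2)$ there is no such constant $C'$.
\end{theorem}

\begin{proof}
Suppose first that $K$ lies inside an interval on which \eqref{eq:hadamard} holds. By
Lemma \ref{lem:lower}, for each $\delta>0$ there is a constant $C_\delta$ such that
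all smooth $F$ supported in $K$ satisfy
\[
  \frac12\sum_a\ev{\psi_a(F)^*\psi_a(F)}_{\rm ref}
  \leq\Big(\frac1{4\pi^2}+\delta\Big)\int_0^\infty\omega^3|\hat F|^2\dd\omega
  +C_\delta\int_\R\frac{|\hat F|^2}{1+\omega^2}\dd\omega .
\]
The identity \eqref{eq:squares} holds with the reference state in place of the vacuum.
For each $\omega$, Plancherel's theorem in the variable $s$ gives
$\int_\R|\hat F_\alpha(\omega)|^2\dd\alpha=2\pi\int g^2\dd t$, whatever the choice of
$y$. Therefore
\[
  \int g^2\big(\ev{\rho}-\ev{\rho}_{\rm ref}\big)\dd t
  \geq-6\Big(\frac1{4\pi^2}+\delta\Big)J_1(g,V)-2\pi C_\delta\int g^2\dd t .
\]
Since $\ev{\rho}_{\rm ref}$ is bounded on $K$, Lemma \ref{lem:choice} gives
\eqref{eq:curved}.

For general $K$, choose finitely many smooth functions $\chi_j\geq0$ with short
supports, such that $\sum_j\chi_j^2=1$ on $K$. We sum the inequalities for the
functions $\chi_jg$. By the Leibniz rule and the interpolation inequality
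$\|g'\|_2^2\leq\|g\|_2\|g''\|_2$, for each $\delta>0$ we have
$\sum_j\int|(\chi_jg)''|^2\leq(1+\delta)\int g''^2+C'_\delta\int g^2$. This proves the
first statement.

For the second, consider one of the massless Minkowski states from the proof of
Theorem \ref{thm:sharp}. Its annihilation operators are combinations of finitely many
fields $X_i=\psi_{a_i}(F_i)$, with $a_i\leq3$ and real Schwartz functions $F_i$. The
state is thus the vacuum composed with the Bogoliubov automorphism $\beta$ generated
by a hermitian quadratic polynomial $P$ in the $X_i$. This automorphism has the form
\[
  \beta(\psi_a(t))=\psi_a(t)+\sum_ic_{ai}(t)X_i ,
\]
where the $c_{ai}$ solve a finite linear system of differential equations whose
coefficients are determined by $P$ and the commutators $[X_i,X_j]$ and
$[X_j,\psi_a(t)]$. Consequently, the change in the energy density at $t$ is a
continuous function of the finitely many numbers $\ev{X_iX_j}_0$ and
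$\ev{\psi_a(t)X_j}_0$. In particular, we may take the $F_i$ to be compactly supported,
at the cost of an arbitrarily small error on $\operatorname{supp}g_L$.

Now choose an interior point $t_0$ of $K$, and use the same polynomial $P$ in the
curved spacetime, with the fields
\[
  X_i^\lambda=\lambda^{-1}\int F_i(\lambda(t-t_0))\,\psi_{a_i}(t)\dd t .
\]
The wavefront sets of these smearing distributions are conormal to $\gamma$, and hence
spacelike. The wavefront sets of the Pauli--Jordan function and of the reference
two-point function consist of null covectors \cite{Rad}. By
\cite[Theorem 8.2.13]{Hor}, both the commutator and the correlation of $X_i^\lambda$
with $\phi$ are smooth solutions of the field equation, the former with spacelike
compact support. So $X_i^\lambda$ belongs to the field algebra, and composing the
reference state with the corresponding automorphism gives a Hadamard state.

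By \eqref{eq:hadamard}, the quantities $\ev{X_i^\lambda X_j^\lambda}_{\rm ref}$ and
$\lambda^{-2}\ev{\psi_a(t_0+t/\lambda)X_j^\lambda}_{\rm ref}$ converge to their massless
Minkowski values as $\lambda\to\infty$, locally uniformly in $t$. The same is then true
of $\lambda^{-4}\ev{\rho(t_0+t/\lambda)}$ in the new states. Finally, insert
$g(t)=g_L(\lambda(t-t_0))$ in \eqref{eq:curved} and divide by $\lambda^3$. The term
containing $C'$ tends to zero, and the proof of Theorem \ref{thm:sharp} shows that
$C\geq11/(270\pi^2)$.
\end{proof}

\section{Conclusion and Outlook}

We have found the best constants in the inequality \eqref{eq:QEI} for the free scalar,
Maxwell and Dirac fields in four dimensions, and we have shown that the scalar constant
governs short sampling times on every globally hyperbolic background. The lower bounds
rest on a single computation, the Schwarzian anomaly \eqref{eq:J} associated with a
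change of ordering along the worldline.

There is one respect in which these results are weaker than Flanagan's. His bound is
optimal for each sampling function separately, whereas ours has the best constant valid
for all of them. For an individual $f$, Proposition \ref{prop:family} may give more, as
the Lorentzian example shows, and we have not determined the exact infimum. We also
leave open the best constants for sign-changing square roots (Remark \ref{rem:sign})
and in other dimensions.

\appendix

\section{Squeezing the Dilation Modes}\label{app:squeezed}

Here we prove Lemma \ref{lem:states}. Let $\Delta=2$ for bosons and $\Delta=3/2$ for
fermions. A profile $e\in C_c^\infty(0,\infty)$ defines a creation operator
$a^*(e)=\int e(\omega)a^*(\omega)\dd\omega$, and similarly $b^*(e)$ and $d^*(e)$. It
enters the field through the mode function
\[
  u_e(t)=\int_0^\infty\omega^{\Delta-1/2}e(\omega)e^{-i\omega t}\dd\omega .
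\]
We use the unitary Mellin transform, defined by
$e(\omega)=(2\pi)^{-1/2}\int\tilde e(\xi)\,\omega^{-1/2+i\xi}\dd\xi$. For $t>0$,
\begin{equation}\label{eq:mellin}
  u_e(t)=\int\tilde e(\xi)U_t(\xi)\dd\xi,\qquad
  U_t(\xi)=\frac{\Gamma(\Delta+i\xi)}{\sqrt{2\pi}}\,(it)^{-\Delta-i\xi}.
\end{equation}
To see this, replace $t$ by $t-i\delta$, use Euler's integral, and let
$\delta\searrow0$. The limit is justified by Stirling's formula, which shows that $U_t$
and its $t$-derivatives are polynomially bounded in $\xi$, uniformly in $\delta$ and
locally uniformly in $t$. We take \eqref{eq:mellin} as the definition of $u_e$ whenever
$\tilde e$ is a Schwartz function. With $m(\xi)=|\Gamma(\Delta+i\xi)|^2/2\pi$, we have
\begin{equation}\label{eq:U}
  |U_t(\xi)|^2=\frac{m(\xi)e^{\pi\xi}}{t^{2\Delta}},\qquad
  U_t(\xi)U_t(-\xi)=\frac{m(\xi)}{(it)^{2\Delta}},\qquad
  i\partial_tU_t(\xi)=\frac{\xi-i\Delta}{t}\,U_t(\xi).
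\end{equation}

Let $B\subset(0,\infty)$ be a bounded open interval, and let
$\tilde e_n\in C_c^\infty(B)$ be an orthonormal basis of $L^2(B)$. The Mellin transform
of $\bar e_n$ is $\overline{\tilde e_n(-\xi)}$, so the $e_n$ and $\bar e_n$ together
form an orthonormal family. Write $u_n=u_{e_n}$ and $v_n=u_{\bar e_n}$. Parseval's
identity gives
\begin{equation}\label{eq:parseval}
\begin{gathered}
  \sum_n|u_n|^2=\int_B|U_t(\xi)|^2\dd\xi,\qquad
  \sum_n|v_n|^2=\int_B|U_t(-\xi)|^2\dd\xi,\\
  \sum_nu_nv_n=\int_BU_t(\xi)U_t(-\xi)\dd\xi,
\end{gathered}
\end{equation}
and likewise when a factor is differentiated in $t$. These sums converge uniformly on
$K$, because $U_t(\pm\,\cdot)$ and its $t$-derivative range over compact subsets of
$L^2(B)$.

\paragraph{Bosons.}
Here $m(\xi)=\xi(1+\xi^2)/(2\sinh\pi\xi)$. Acting with
$\exp\big(r\,a(e_n)a(\bar e_n)-r\,a^*(e_n)a^*(\bar e_n)\big)$ adds to
$\ev{\nord{\psi^2}}$ the amount
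\[
  2\sinh^2r\,(|u_n|^2+|v_n|^2)-2\sinh2r\,\Re(u_nv_n).
\]
Contributions from orthogonal pairs of modes add. By \eqref{eq:U} and
\eqref{eq:parseval}, the sum over $n$ is
\[
  t^{-4}\int_B2m(\xi)\big[(\cosh2r-1)\cosh\pi\xi-\sinh2r\big]\dd\xi .
\]
When $\tanh r=e^{-\pi\xi}$, the bracket equals $-e^{-\pi\xi}$. We now use finitely many
small disjoint intervals $B$, covering all but a small part of a large compact subset of
$(0,\infty)$, with a suitable constant $r$ on each. The total can thereby be brought
arbitrarily close to
\[
  -2t^{-4}\int_0^\infty\frac{\xi(1+\xi^2)}{e^{2\pi\xi}-1}\dd\xi
  =-2t^{-4}\Big(\frac1{24}+\frac1{240}\Big)=-\frac{11}{120}\,t^{-4}.
\]

\paragraph{Fermions.}
Here $m(\xi)=(\xi^2+\frac14)/(2\cosh\pi\xi)$. Acting with
$\cos r+z\sin r\;b^*(e_n)d^*(\bar e_n)$, where $|z|=1$, adds to
$\Re\ev{\nord{\psi^*i\dot\psi}}$ the amount
\[
  \sin^2r\,\Re\big(i\bar u_n\dot u_n+i\bar v_n\dot v_n\big)
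  +\tfrac12\sin2r\,\Re\big(iz(v_n\dot u_n-u_n\dot v_n)\big).
\]
With $z=i$, the sum over $n$ is
\[
  t^{-4}\int_B\xi\,m(\xi)\big[(1-\cos2r)\sinh\pi\xi-\sin2r\big]\dd\xi .
\]
When $\tan r=e^{-\pi\xi}$, the bracket again equals $-e^{-\pi\xi}$. The pairs
$b^*(\bar e_n)d^*(e_n)$, with $z=-i$, contribute the same amount. Choosing intervals as
before, the total can be brought arbitrarily close to
\[
  -2t^{-4}\int_0^\infty\frac{\xi(\xi^2+\frac14)}{e^{2\pi\xi}+1}\dd\xi
  =-2t^{-4}\Big(\frac7{1920}+\frac1{192}\Big)=-\frac{17}{960}\,t^{-4}.
\]

\paragraph{Finitely many smooth modes.}
By uniform convergence, we may keep only finitely many $n$ for each $B$. It remains to
make the profiles compactly supported in $\omega$. Multiply each by
$\theta(N^{-1}\log\omega)$, where $\theta\in C_c^\infty(\R)$ equals $1$ near the origin.
As $N\to\infty$, the Mellin transforms converge in the Schwartz topology. By
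\eqref{eq:mellin}, the mode functions and their derivatives then converge uniformly on
$K$. The Gram matrix tends to the identity, so the same holds after orthonormalisation.
The expectation values above are polynomials in the mode functions, their conjugates and
their first derivatives, so they converge uniformly on $K$ as well. This proves the
lemma. \qed

\section{Subleading Hadamard Terms}

In this appendix we show that the subleading terms of \eqref{eq:hadamard} do not affect
the leading coefficient. Note that
$6(x-i0)^{-4}=\int_0^\infty\omega^3e^{-i\omega x}\dd\omega$ and
$\frac12\sum_a\kappa_a=1/4\pi^2$.

\begin{lemma}\label{lem:lower}
Let $K$ be a compact subset of an open interval on which \eqref{eq:hadamard} holds, and
let $S$ be any term on its right-hand side other than the first. For every $\delta>0$
there is a constant $C_\delta$ such that all smooth $F$ supported in $K$ satisfy
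\[
  |\langle S,\bar F\otimes F\rangle|\leq\delta\int_0^\infty\omega^3|\hat F|^2\dd\omega
  +C_\delta\int_\R\frac{|\hat F|^2}{1+\omega^2}\dd\omega .
\]
\end{lemma}

\begin{proof}
Put $\omega_+=\max(\omega,0)$ and $\mu(\omega)=\omega_+^2+(1+\omega^2)^{-1}$. For every
$\delta>0$, the function $\mu$ is at most $\delta\omega_+^3$ plus a constant multiple of
$(1+\omega^2)^{-1}$. It therefore suffices to bound the left-hand side by a multiple of
$\int\mu|\hat F|^2$. Below, $c$ denotes constants independent of $F$.

After multiplication by a cutoff, the remainder $R_{ab}$ is a compactly supported $C^4$
function. It thus defines a bounded form on $H^{-1}(\R)$, as required.

Each of the other terms can be written, near $K\times K$, as $A(t_1,t_2)h(x)$. Here $A$
is smooth and compactly supported, and $h$ is a smooth cutoff times either
$(x-i0)^{-n}$, with $n\leq3$, or $\log(x-i0)$. Write
\[
  h(x)=\int\tilde h(\omega)e^{-i\omega x}\dd\omega,\qquad
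  A(t_1,t_2)=\iint\tilde A(q_1,q_2)\,e^{-iq_1t_1+iq_2t_2}\dd q_1\dd q_2 .
\]
The function $\tilde h$ is smooth, grows at most quadratically as $\omega\to+\infty$, and
decays rapidly as $\omega\to-\infty$. Hence $|\tilde h|\leq c\mu$, and
\[
  |\langle S,\bar F\otimes F\rangle|\leq c\iint|\tilde A(q_1,q_2)|
  \int\mu(\omega)\,|\hat F(\omega+q_1)|\,|\hat F(\omega+q_2)|\dd\omega\dd q_1\dd q_2 .
\]
The claim follows from the Cauchy--Schwarz inequality, the bound
$\mu(\omega)\leq c(1+|q|)^4\mu(\omega+q)$, and the rapid decay of $\tilde A$.
\end{proof}

\end{document}
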